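\documentclass{article}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\g{{\mathfrak g}}
\def\n{{\mathfrak n}}
\def\cH{{\cal H}}
\def\cJ{{\cal J}}
\def\bK{{\mathbf K}}
\def\U{{\rm U}}
\def\OO{{\rm O}}
\def\SO{{\rm SO}}
\def\Sp{{\rm Sp}}
\def\GL{{\rm GL}}
\def\wt{\widetilde}
\def\ov{\overline}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\half{{\textstyle\frac12}}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\qed{\hfill$\square$\smallskip}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\begin{document}

\begin{center}
{\Large\bf The Plancherel formula for Stein--Sahi kernels\\
on pseudo-Riemannian symmetric spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small We diagonalize the Stein--Sahi kernel on the symmetric spaces
that are open orbits in the conformal compactification of a real Jordan
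algebra. Rank and signature are arbitrary, and all series of the spectrum
are included. As a corollary, we decompose Stein--Sahi representations
under the corresponding symmetric subgroups, in an explicit interval of
the parameter.}

\medskip

Neretin \cite{N1} expanded the kernels $|\det(1-zu^*)|^s$ on $\U(n)$,
$\OO(2n)$, $\Sp(n)$ in characters. This was a test of his conjecture
\cite{N2}, \cite{N3} that such kernels have an explicit Plancherel
formula on pseudo-Riemannian symmetric spaces. He also expected the
answers for different real forms to differ only by trigonometric factors.
We prove this, and evaluate the factors, for all spaces whose overgroup
is the conformal group of a Jordan algebra. The exponent ranges over a
half-plane containing the $L^2$-point.

\smallskip

{\bf 0.1. Two one-dimensional examples.}
Let $D=-i\,d/dx$, and consider the operator $u^t|D|^{2t}u^t$ in
$L^2(\R)$. For $u=(1+x^2)/2$ it commutes with the rotations of the
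projective line. Its eigenvalue on the harmonics of frequency $\pm\nu$,
$\nu\ge0$, is
\begin{equation}
\frac{\Gamma(\half+\nu+t)}{\Gamma(\half+\nu-t)}.\tag{0.1}
\end{equation}
For $u=|x|$ it commutes with dilations, and the spectrum is double. Put
$\chi_\epsilon=(\epsilon x)_+^{\nu-1/2}$, $\epsilon=\pm1$, and write
$|D|^{2t}=\sum_{\eta=\pm1}(\eta D)_+^{2t}$. The Fourier transform of
$(\epsilon x)_+^{a-1}$ is
$\Gamma(a)e^{-i\pi a\epsilon\sgn\xi/2}|\xi|^{-a}$. Using this twice, we
see that $|x|^t(\eta D)_+^{2t}|x|^t$ sends $\chi_\epsilon$ to
\begin{equation}
\frac{\Gamma(\half+t+\nu)\Gamma(\half+t-\nu)}{2\pi}
\sum_{\epsilon'=\pm1}
e^{\frac{i\pi\eta}2[(\epsilon'-\epsilon)(t+\frac12)-(\epsilon'+\epsilon)\nu]}
\,\chi_{\epsilon'}.\tag{0.2}
\end{equation}
The general answer is built from (0.1), (0.2), and signatures of certain
quadratic forms.

\smallskip

{\bf 0.2. Spaces and kernels.}
Let $V$ be a semisimple real Jordan algebra, $\Delta$ its determinant,
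and $r=\deg\Delta$. (For a complex algebra, $\Delta$ is the squared
modulus of the complex determinant.) Let $\wt G$ be the connected
conformal group and $M\supset V$ the conformal compactification. The
points of $M$ are parabolic subalgebras of $\wt\g$.

Let $\tau$ be an involution of $\wt\g$ preserving $M$. We assume that
$\wt\g$ is simple or is a sum of two simple ideals interchanged by
$\tau$. Let $G$ be the connected subgroup with Lie algebra
$\g=\wt\g^\tau$, and suppose that the set
$$
X=\{x\in M:\ \text{$x$ and $\tau x$ are opposite}\}
$$
is nonempty. For $x,\tau x\in V$ the condition means
$\Delta(x-\tau x)\ne0$. The set $X$ is dense and consists of finitely
many open $G$-orbits. These are reductive symmetric spaces, called
Makarevich spaces, see \cite{Ber}. The symmetry at $x$ is the map $-1$
of the chart with origin $x$ and infinite point $\tau x$. The rank $n$ of
$X$ equals $r$ or $r/2$, see 1.2. Put
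$$
P=\Delta^{2n/r},\qquad \delta=\frac{\dim V}{2n},\qquad
j_g(x)=|\det dg(x)|^{1/(2\delta)}.
$$
Every conformal map $g$ satisfies
\begin{equation}
|P(gx-gy)|=j_g(x)\,j_g(y)\,|P(x-y)|.\tag{0.3}
\end{equation}
Define
\begin{equation}
u(x)=2^{-n}|P(x-\tau x)|^{1/2}j_\tau(x)^{-1/2},\qquad
K(x,y)=\frac{|P(x-y)|}{u(x)\,u(y)}.\tag{0.4}
\end{equation}
By (0.3), $u(gx)=j_g(x)u(x)$ whenever $g$ commutes with $\tau$. Hence the
measure $u^{-2\delta}dx$ and the kernel $K$ are $G$-invariant, and
$K(x,\tau x)=4^n$. The {\it Stein--Sahi kernel} is $K^{-t-\delta}$,
defined by meromorphic continuation in $t$.

For $X=\SO(p,q)$ with $p+q=2n$, we get $K(z,w)=|\det(1-zw^{-1})|$. For
$\U(p,q)$ and $\Sp(p,q)$ we get the square of this expression. The case
$q=0$ is that of \cite{N1}. Further examples are $\GL(n,\R)/\OO(p,q)$,
$\GL(n,\C)/\U(p,q)$, $\U(p,q)/\OO(p,q)$, $\Sp(2n,\R)/\U(p,q)$,
$\Sp(2n,\R)/\GL(n,\R)$, the indefinite Grassmannians of nondegenerate
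half-dimensional subspaces, and exceptional spaces with $\wt G$ of type
$E_7$.

\smallskip

{\bf 0.3. The result.}
Let $S_t$ be the operator with kernel $K^{-t-\delta}$, normalized as in
1.1. For $\Re t>-1/2$ we find its action on every series in $L^2(X)$
(Theorem 4.1). A series has parameters $\nu_1,\dots,\nu_n$, and a number
$l$ of them are of the kind met in (0.2). The operator acts by a matrix
indexed by $\epsilon',\epsilon\in\{\pm1\}^l$. For most algebras $V$ its
entries are
\begin{equation}
\prod_{j\le l}\frac{\Gamma(\half+t+\nu_j)\Gamma(\half+t-\nu_j)\cos\alpha_j}{\pi}
\cdot\prod_{j>l}\frac{\Gamma(\half+\nu_j+t)}{\Gamma(\half+\nu_j-t)},\tag{0.5}
\end{equation}
where the $\alpha_j$ are the linear functions (4.4). For the remaining
algebras only the trigonometric factor changes, and we compute it too.
The parts of the conjecture that we leave open are listed in 4.5.

\smallskip

{\bf 0.4. Earlier work.}
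For compact $X$ the eigenvalues are known, see Sahi \cite{Sah}, Zhang
\cite{Zh1}, and Neretin \cite{N1}, \cite{N3}. The Berezin kernel
$K(x,\tau y)^{-t-\delta}$ on a Riemannian orbit was diagonalized in
\cite{UU}, \cite{N4}, \cite{Zh2}. Faraut and Pevzner \cite{FP} deduced
from this a Bernstein identity, which we use. For spaces of small rank,
see \cite{vDM}, \cite{MO}. If $X$ is a classical group, the eigenvalues
are essentially the $\gamma$-factors of the doubling method, determined
by Lapid and Rallis \cite{LR}. If $\tau=-1$, our matrices are related to
the functional equations of zeta integrals on $V$. These were computed
for the minimal spherical series by Bopp and Rubenthaler \cite{BR}, and
Li \cite{Li} proved their existence in general. We know of no earlier
formula covering the discrete and intermediate series of a general $X$.

\smallskip

{\bf 0.5. Structure of the paper.}
Section 1 contains preliminaries. In Section 2 we treat the discrete
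series by a difference equation and a growth estimate; a Hua integral is
evaluated in a similar way in \cite{FP}. In Section 3 we pass from $X$ to
a symmetric space of a Levi subgroup. This is an analog of the
multiplicativity of $\gamma$-factors in \cite{LR}. Section 4 contains the
Plancherel formula and the corollary.

\smallskip

{\bf 0.6. Notation.}
We identify a function $F$ on $X$ with the half-density $Fu^{-\delta}$,
so that $L^2(X)=L^2(V,dx)$. A {\it chart} is a $\wt G$-translate of $V$.
The set of invertible elements is $V^\times$, and $1_\Omega$ is the
indicator of a component $\Omega$ of this set. We identify $V^*$ with $V$
by $\langle x,\xi\rangle=\frac nr\,{\rm tr}(x\xi)$, and $m(D)$ is the
Fourier multiplier with symbol $m(\xi)$. The {\it signature} of a
quadratic form is the number of positive squares minus the number of
negative ones. Finally, $\bK$ is a maximal compact subgroup of $G$.

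\bigskip

{\large\bf 1. Preliminaries}

\medskip

{\bf 1.1. Fourier multipliers.}
For a locally constant function $c$ on $V^\times$ and $\Re t>-1/2$, put
\begin{equation}
S_t^cf=u^t\cdot(c\,|P|^t)(D)\,(u^tf),\qquad f\in C_c^\infty(X\cap V).\tag{1.1}
\end{equation}
If $c$ is regarded as a function on $V^*$, this does not depend on the
choice of a unit in $V$. For imaginary $t$ the operator is bounded in
$L^2$. For generic $t$, the convolution kernel of $(c|P|^t)(D)$ is a
linear combination of the distributions $1_\Omega|P|^{-t-\delta}$, see
\cite{SS}.

For simple $V$, the Fourier transform of $|\Delta|^\lambda$ is a multiple
of $c\,|\Delta|^s$, where $s=-\lambda-\dim V/r$ and $c$ is as follows
(\cite{SF}; \cite{BCK}, Section 5).

--- If $V$ is Euclidean with Peirce constant $d$, and $\xi$ has $k$
positive eigenvalues, then
$$
c(\xi)=\prod_{j=0}^{k-1}\cos\frac\pi2(\lambda+1+dj)
\prod_{j=0}^{r-k-1}\cos\frac\pi2(\lambda+1+dj).
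$$

--- If $V=\R^{p,q}$, i.e., $\Delta$ is a quadratic form of inertia
$(p,q)$, then $c=\cos\frac\pi2(\lambda+q)$ where $\Delta>0$, and
$c=\cos\frac\pi2(\lambda+p)$ where $\Delta<0$.

--- Otherwise $c=1$.

In our case $s=2nt/r$. Cancel the factors common to all components. For
${\rm Sym}_{2m}(\R)$, and for $\R^{p,q}$ with $p+q$ odd and $pq>0$, there
remains $\cos\frac{\pi s}2\pm\sgn\Delta(\xi)\sin\frac{\pi s}2$; if $V$ is
simple and $s=t$, we multiply this by $\cos\frac{\pi t}2$. For the other
algebras there remains a sign. For two ideals we take the product. Thus
the Fourier transform of $|P|^{-t-\delta}$ is
$\varkappa(t)\,c(t,\xi)\,|P(\xi)|^t$, where $\varkappa$ is a known
meromorphic function and $c$ has one of two forms:
\begin{align}
c(t,\xi)&=c(\xi),\tag{I}\\
c(t,\xi)&=1+c_+(\xi)(e^{-i\pi t}-1)+c_-(\xi)(e^{i\pi t}-1).\tag{II}
\end{align}
The product $c(t,\xi)c(-t,\xi)$ does not depend on $\xi$. We have
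$c\equiv1$ unless the simple ideals of $V$ are ${\rm Sym}_m(\R)$,
${\rm Herm}_{2m}(\C)$, or $\R^{p,q}$ with $p\not\equiv q\bmod4$.

We define $S_t$ on $C_c^\infty(X)$ as the operator with kernel
$\varkappa(t)^{-1}K^{-t-\delta}$. It commutes with $G$, and in each chart
it equals $S_t^{c(t)}$.

\smallskip

{\bf 1.2. A difference equation.}
Fix $o\in X$ and a Cartan involution $\theta$ of $\wt\g$ commuting with
$\tau$ and with the symmetry $\sigma$ at $o$. We call $X$ {\it complex}
if $\tau$ is linear for a complex structure on $\wt\g$.

Suppose that $X$ is not complex. The real form
$\wt\g^{\theta\tau}+i\,\wt\g^{-\theta\tau}$ is the conformal algebra of a
simple real Jordan algebra, and $\tau$ is its Cartan involution. Hence
$X$ has the same complexification as the conformal compactification of
that algebra, and as its noncompact Riemannian dual. The latter space is
studied in \cite{FP}, Section 1. We take from there the following facts,
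which are algebraic and so hold on every real form.

First, $n=r$ or $n=r/2$. (For complex $X$ this follows by passing to a
real form.) Next, $K=|K_0|$ for a real regular function $K_0$ on
$X\times X$ with $K_0(x,\tau x)=4^n$. In suitable coordinates on a
complexified Cartan subspace,
$$
K_0(\tau o,\exp(a)o)=\prod\nolimits_j4\cosh^2(a_j/2).
$$
We write Harish-Chandra parameters $\nu=(\nu_1,\dots,\nu_n)$ in the dual
coordinates. Let $C_t$ be the invariant differential operator with
eigenvalues
$$
p_\nu(t)=\prod\nolimits_j\bigl((t+\half)^2-\nu_j^2\bigr).
$$
It equals its transpose, since $p_\nu$ is even in $\nu$. The Bernstein
identity of \cite{FP} and the Cayley identity (see \cite{BCK}) read
\begin{equation}
C_tK_0^{-t-\delta}=b(t)K_0^{-t-\delta-1},\qquad
P(\partial)P^{-t-\delta}=b(t)P^{-t-\delta-1}.\tag{1.2}
\end{equation}
The explicit values in these two papers show that, with our
normalizations, the polynomial $b$ is the same in both.

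\smallskip

{\sc Lemma 1.1.} {\it Let $X$ be not complex, and let $f$ be a test
function supported in one component of $X\cap V$. Then
$$
S_t^cC_tf=\pm S_{t+1}^{c\,\sgn P}f,\qquad S_t^cC_tC_{t+1}f=S_{t+2}^cf.
$$
The sign is a locally constant function on $X\cap V$ independent of $t$.}

\smallskip

{\sc Proof.} Relative to the invariant measure, the kernel of $S_t^c$ is
a combination of the distributions $1_\Omega(x-y)K^{-t-\delta}$. The
operator $C_t$, applied in $y$, multiplies each of them by $b(t)/K_0$.
For $\Re t\ll0$ this is (1.2), and in general it follows by continuation.
In the same way, $P(\partial)$ multiplies $1_\Omega|P|^{-t-\delta}$ by
$b(t)/P$, and it multiplies the symbol by $(-1)^nP(\xi)$. By (0.4), the
kernels of $S_t^cC_t$ and $S_{t+1}^{c\,\sgn P}$ therefore differ by a
sign that is locally constant on $(X\cap V)^2$. A second application
squares the sign. \qed

{\bf 1.3. Adapted charts.}
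Let $\mathfrak s=\{Z\in\g:\sigma Z=\theta Z=-Z\}$. In the chart with
origin $o$ and infinite point $\tau o$, its elements are $v-\theta v$,
where $v\in V$ and $\tau v=-\theta v$. These $v$ form a positive Jordan
triple system. By the spectral theorem \cite{Loo},
$$
Z=t_1h_1+\dots+t_bh_b,\qquad h_j=f_j-\theta f_j,\qquad t_1>\dots>t_b>0,
$$
where the $f_j$ are orthogonal tripotents. The eigenvalues of
${\rm ad}\,Z$ are among $0$, $\pm t_j$, $\pm t_j\pm t_k$. So the
centralizer of $Z$ is the common centralizer of the $h_j$.

The pairs $f_j,\theta f_j$ generate commuting $\tau$-stable copies of
$\mathfrak{sl}_2$. Apply the Cayley transform in each copy. We get a new
chart $V$ with orthogonal idempotents $e_j$ such that
$$
[h_j,x]=2e_jx\quad(x\in V),\qquad \tau h_j=h_j,\qquad \tau e_j=-e_j,
\qquad o=e_1+\dots+e_b.
$$
Here $V$ is viewed as the algebra of translations in $\wt\g$. We call
such a chart {\it adapted}.

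Consider one pair $(h,e)$, or a sum of several pairs. Let
$V=V_2\oplus V_1\oplus V_0$ be the decomposition by eigenvalues of $h$,
and write $x=x_2+x_1+x_0$. The eigenspace of $h$ in $\wt\g$ with
eigenvalue $2$ is $V_2$. The one with eigenvalue $1$ is $V_1\oplus W$,
where $W$ is a commutative algebra of linear maps
$V_0\to V_1\to V_2\to0$. Put
$$
\n_1=(V_1\oplus W)^\tau,\qquad N=\exp(\n_1\oplus V_2^\tau),\qquad U=V_2^{-\tau}.
$$
The group $N\subset G$ acts on $V$ by unipotent affine maps preserving
$x_0$. Since $-\tau$ is an automorphism of $V_2$, the space $U$ is a
semisimple Jordan algebra with unit $e$. Denote its determinant by
$\Delta_U$.

The closure $M_0$ of $V_0$ is the repelling set of the flow of $h$. Hence
$\tau$ and the centralizer of $h$ preserve the submanifold
$V_2\times M_0$ and act on it factorwise. Let $X'$, $u'$, $P'$, $r'$,
$n'$ be the objects of 0.2 for $M_0$.

\smallskip

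{\sc Lemma 1.2.} a) {\it The map $(g,y,x_0)\mapsto g(y+x_0)$ is a
diffeomorphism of $N\times U\times(X'\cap V_0)$ onto
$\{x\in V:x_0\in X'\}$.}

b) {\it In these coordinates $u=|\Delta_U(y)|\,u'(x_0)$. Also
$P(y+x_0)=\Delta_U(y)^2P'(x_0)$, and $\langle\cdot,\cdot\rangle$
restricts to the trace form of $U$ and to the pairing defined for $X'$.}

c) {\it Each point of $M\setminus X$ is $G$-conjugate to a point of $X'$,
for some $o$ and $h$.}

\smallskip

{\sc Proof.} a) The opposite points $x_0,\tau x_0\in M_0$ define a
grading element $E_0$ of the conformal algebra of $V_0$. Its eigenvalues
on $V_1\oplus W$ are $\pm1/2$, and one eigenspace is the stabilizer of
$x_0$. Since $\tau E_0=-E_0$, the involution interchanges the two
eigenspaces. So $\n_1$ is complementary to the stabilizer, and
$\exp\n_1$ moves $x_1$ simply transitively. Finally, $V_2^\tau$ is
complementary to $U$.

b) By a), $U^\times\times X'$ is a union of symmetric spaces of the
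centralizer of $h$, so it has rank $n$. Thus $n=\deg\Delta_U+n'$, while
$r={\rm tr}\,e+r'$. A primitive idempotent of $U_\C$ has trace $1$ or $2$
in $V_\C$. Indeed, in its Peirce subalgebra the squares of the
anti-invariant elements of $-\tau$ are scalars. Since $r/n$ and $r'/n'$
lie in $\{1,2\}$, all these traces equal $r/n$, and so does $r'/n'$ if
$V_0\ne0$. This gives the statements on $P$ and on the pairing. By (0.3),
$j_\tau(y+x_0)$ is the corresponding factor for $M_0$, since $\tau$ is a
linear involution on $V_2$. As $\tau y=-y$, formula (0.4) gives $u$ on
$U\times V_0$. It remains to note that $u$ is $N$-invariant.

c) Choose the $h_j$ to span a maximal commutative subspace of
$\mathfrak s$. The polar decomposition gives
$Go=\bK\cdot\{\sum y_je_j:y_j>0\}$. On the boundary of this orbit some
$y_j$ become $0$ or $\infty$. Changing the signs of some $h_j$, we may
assume that they become $0$. Take for $h$ the sum of the corresponding
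$h_j$. \qed

{\bf 1.4. An estimate.}
Let $\varrho^{-2\delta}dx$ be the density on $M$ invariant under a
maximal compact subgroup of $\wt G$. Then $u_*=u/\varrho$ is a continuous
semialgebraic function on $M$ vanishing exactly outside $X$. In
particular, a function of moderate growth on $X$ is $O(u_*^{-k})$ for
some $k$.

\smallskip

{\sc Lemma 1.3.} {\it Let $\phi\in C_c^\infty(V)$, $\Re t>-1/2$, and
$F_t=u^t(c|P|^t)(D)\phi$.}

a) {\it We have $|F_t|\le C\,u_*^{\Re t}\varrho^{-\delta}$. In closed
vertical strips, $C=O\bigl((1+|t|)^k\max|c|\bigr)$ for some $k$.}

b) {\it $F_t$ is a holomorphic function of $t$ with values in $L^2(X)$.}

c) {\it If $X$ is not complex, then $(t+\half)^2F_t\to0$ weakly in $L^2$
as $t\downarrow-1/2$.}

{\it The same statements hold for $S_t^cf$ with
$f\in C_c^\infty(X\cap V)$.}

\smallskip

{\sc Proof.} a) After a dilation, $\phi$ is supported in the ball of
spectral radius $1/2$. Let $x=\sum x_jf_j$, $x_j>0$, be the spectral
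decomposition of a point of $V$. Let $g_s$, $0\le s\le1$, be the special
conformal maps defined by the elements $s\sum f_j$, so that
$$
g_sx=\sum\frac{x_j}{1+sx_j}\,f_j.
$$
They are regular at $x$ and on the open unit ball. They lie in a compact
set independent of $x$. For $g=g_1$ we have
$j_g(x)\asymp\varrho(x)^{-1}$, since both sides are products of powers of
$1+x_j$ and $(1+x_j^2)^{1/2}$ respectively, with equal exponents.

For $y$ in the ball, (0.3) and continuity in $s$ show that $x-y\in\Omega$
if and only if $gx-gy\in\Omega$. So for $k=1_\Omega|P|^{-t-\delta}$ a
change of variables gives
$$
(k*\phi)(x)=j_g(x)^{t+\delta}\,(k*\phi_g)(gx),\qquad
\phi_g(gy)=j_g(y)^{t-\delta}\phi(y).
$$
By continuation and linearity, the same holds for the kernel of
$(c|P|^t)(D)$. The $\phi_g$ are supported in a fixed compact set, and
their $C^k$-norms are $O((1+|t|)^k)$. This proves a), with
$$
C=O\bigl((1+|t|)^k\max|c|\cdot I(\Re t)\bigr),\qquad
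I(a)=\int|P(\xi)|^a(1+|\xi|)^{-k}d\xi.
$$

b) By the Cayley identity, the power $|\Delta|^a$ on any semisimple
algebra is locally integrable for $a>-1$. The order of its pole at $-1$
is at most the number of simple ideals of the complexification. By Lemma
1.2, near a boundary point $u_*$ is comparable to $|\Delta_U(y)|$, where
$y$ is part of a coordinate system. Hence
$u_*^{\Re t}\varrho^{-\delta}\in L^2$, and b) follows.

c) Here $U_\C$ has at most two simple ideals, see \cite{Hel}. So the
$L^2$-norm of $u_*^t\varrho^{-\delta}$ is $O((t+\half)^{-1})$. Also
$I(t)=O((t+\half)^{-1})$, since either $P=\Delta$, or $P=\Delta^2$ and
$V_\C$ is simple. Thus $(t+\half)^2F_t$ is bounded in $L^2$ and tends to
zero locally uniformly on $X$.

For the last statement take $\phi=u^tf$. \qed

\medskip

{\large\bf 2. The discrete series}

\medskip

{\bf 2.1. Statement.}
We shall need slightly more general operators than $S_t$. Let $c(t,\xi)$
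be any function of the form (I) or (II), locally constant in
$\xi\in V^\times$. Let $\Phi$ be a locally constant function on $X\cap V$
with $|\Phi|=1$. {\it Assume that}
$$
B_t=\Phi\,S_t^{c(t)}\,\Phi^{-1}
$$
{\it commutes with $G$ for imaginary $t$.}

For $x\in X$ with $x,\tau x\in V$, put $\xi_x=2(\tau x-x)^{-1}$. Let
$\beta(x)$ be the signature of the Hessian of
\begin{equation}
(y,\xi)\mapsto\langle x-y,\xi\rangle+\ln\bigl(u(x)u(y)|P(\xi)|\bigr)\tag{2.1}
\end{equation}
at the point $(\tau x,\xi_x)$. For a locally constant function $a$ on
$V^\times$, put
$$
(J_\pm[a]f)(x)=a(\pm\xi_x)\,e^{\pm i\pi\beta(x)/4}\,
\Phi(x)\Phi(\tau x)^{-1}\,(\tau f)(x),
$$
where $\tau$ acts unitarily on half-densities. So $J_\pm[a]$ is the
involution $\tau$ followed by a locally constant factor.

Let $E$ be a $\bK$-isotypic component of the discrete part of $L^2(X)$,
and $\Pi$ the orthogonal projection onto $E$. The space $E$ is
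finite-dimensional. It is spanned by joint eigenfunctions of the
invariant differential operators, and their parameters $\nu$ are real.
Discrete series exist only on orbits having a compact Cartan subspace, so
a complex $X$ has none. For these facts see \cite{OM} and \cite{BS}, part
II, Section 3. We replace each $\nu_j$ by its absolute value and put
$$
|\nu|=\sum\nu_j,\qquad
\Gamma_\nu(t)=\prod_{j=1}^n\frac{\Gamma(\half+\nu_j+t)}{\Gamma(\half+\nu_j-t)}.
$$

{\sc Theorem 2.1.} {\it Let $\psi\in E$ be an eigenfunction with
parameter $\nu$, and let $f\in C_c^\infty(X\cap V)$ satisfy $\Pi f=\psi$.
Then for $\Re t>-1/2$
$$
\Pi B_tf=\Gamma_\nu(t)\,T(t)\psi,
$$
where in the cases {\rm(I)} and {\rm(II)} respectively
\begin{align}
T(t)\psi&=e^{-i\pi|\nu|}J_+[c]\,\psi,\tag{2.2}\\
T(t)\psi&=\psi+\sum\nolimits_\pm(e^{\mp i\pi t}-1)\,e^{\mp i\pi|\nu|}J_\pm[c_\pm]\,\psi.\tag{2.3}
\end{align}
If $c\equiv1$, then $T(t)=1$.}

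\smallskip

Such an $f$ always exists, since $C_c^\infty(X\cap V)$ is dense in $L^2$.

\smallskip

{\bf 2.2. Large imaginary $t$.}

\smallskip

{\sc Lemma 2.2.} {\it As $\omega\to\pm\infty$, in the weak operator
topology,}
$$
e^{-2in\omega(\ln|\omega|-1)}\,\Phi S^a_{i\omega}\Phi^{-1}\to J_\pm[a].
$$

{\sc Proof.} The function $K(\tau y,\cdot)$ is invariant under the
symmetry at $y$, so $y$ is a critical point of it. Since
$\nabla\ln|P(z)|=2z^{-1}$, this means that
$$
\nabla\ln u(y)=2(y-\tau y)^{-1}\in V^\times.
$$
The operators are uniformly bounded. So it suffices to pair test
functions supported in $X\cap V\cap\tau V$.

Write (1.1) as a Fourier integral and replace $\xi$ by $\omega\xi$. We
get $|\omega|^{2in\omega}(|\omega|/2\pi)^{\dim V}$ times an integral over
$(y,\xi)$ whose phase is $\omega$ times (2.1). Integrating by parts in
$y$, we may cut $\xi$ off to a compact subset of $V^\times$, with an
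error $O(|\omega|^{-\infty})$ in $L^2$.

The critical points satisfy $\xi=2(y-\tau y)^{-1}$ and
$x=y-2\xi^{-1}=\tau y$. So the only one is $(\tau x,\xi_x)$. The critical
value is $-2n$, because $K(x,\tau x)=4^n$. Differentiating the identity
$\tau y=y-(\nabla\ln|P|)(\nabla\ln u(y))$, we see that the Hessian
determinant is $\pm\det d\tau(y)$. The stationary phase formula now gives
the claim. \qed

{\bf 2.3. Proof of Theorem 2.1.}
For imaginary $t$, the operator $B_t$ commutes with $\Pi$. By Lemma 1.3,
$v(t)=\Pi B_tf$ is holomorphic for $\Re t>-1/2$. Hence it depends only on
$\Pi f$. Since $\Pi C_tf=p_\nu(t)\psi$, Lemma 1.1 gives
$$
p_\nu(t)\,v(t)=v_1(t+1),\qquad p_\nu(t)\,p_\nu(t+1)\,v(t)=v(t+2).
$$
Here $v_1$ is also a projection of functions covered by Lemma 1.3. We
have $\Gamma_\nu(t+1)=(-1)^np_\nu(t)\Gamma_\nu(t)$. Therefore
$w=v/\Gamma_\nu$ extends to a meromorphic function with period $2$, and
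for $\Re t>-1/2$
\begin{equation}
w(t)=v(t)/\Gamma_\nu(t),\qquad w(t-1)=(-1)^nv_1(t)/\Gamma_\nu(t).\tag{2.4}
\end{equation}

We claim that $w$ is entire. The poles of $1/\Gamma_\nu$ are real and not
less than $\half+\min\nu_j$. For $-1/2<\Re t\le1/2$ the two formulas
(2.4) cover a full period. So $w$ has no poles if all $\nu_j>0$. If some
$\nu_j=0$, poles are possible only at half-integers. But then
$1/\Gamma_\nu$ vanishes at $-1/2$. By Lemma 1.3.c, both $(t+\half)w(t)$
and $(t+\half)w(t-1)$ tend to $0$ as $t\downarrow-1/2$. So there are no
poles in this case either.

By Lemma 1.3.a and the Stirling formula,
$\|w(t)\|=O\bigl((1+|t|)^k\max|c(t,\cdot)|\bigr)$ for $0\le\Re t\le2$.
Hence $w$ is constant in the case (I). In the case (II) it is a linear
combination of $1$ and $e^{\pm i\pi t}$. As $\omega\to\pm\infty$,
$$
\Gamma_\nu(i\omega)\sim e^{2in\omega(\ln|\omega|-1)}e^{\pm i\pi|\nu|}.
$$
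Since $v(i\omega)=B_{i\omega}\psi$, Lemma 2.2 gives the constant in the
case (I), and the coefficients of $e^{\mp i\pi t}$ in the case (II).
Finally, in the case (II) and for $c\equiv1$ we have $B_0=1$, so
$w(0)=\psi$. \qed

\medskip

{\large\bf 3. The horospherical transform}

\medskip

{\bf 3.1. One step.}
Use the notation of Lemma 1.2. In its coordinates
$dx=\cJ(x_0)\,dg\,dy\,dx_0$ for a positive function $\cJ$. Integration of
half-densities over $N$ is given by
$$
(RF)(y,x_0)=\cJ(x_0)^{1/2}\int_NF\bigl(g(y+x_0)\bigr)\,dg.
$$
For $\eta\in U^\times$ and $x_0\in X'\cap V_0$, let $\varsigma(\eta,x_0)$
be the signature of the quadratic form
\begin{equation}
Y\mapsto\langle\eta,\exp(Y)x_0\rangle,\qquad Y\in\n_1.\tag{3.1}
\end{equation}
We shall see that this form has constant rank. So for a component
$\Omega$ of $U^\times$, the function
$\Phi_\Omega=e^{i\pi\varsigma(\eta,\cdot)/4}$ does not depend on
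$\eta\in\Omega$ and is locally constant. Put
$$
S_t^\Omega=|\Delta_U|^t\,\bigl(1_\Omega|\Delta_U|^{2t}\bigr)(D)\,|\Delta_U|^t.
$$
This is the operator (1.1) for the space $U^\times$, with $\tau=-1$.

\smallskip

{\sc Lemma 3.1.} {\it Let $\Re t$ be large, and let $f$ be a test
function on $N\times U^\times\times(X'\cap V_0)$. Then
$$
RS_t^cf=\sum\nolimits_\Omega
\bigl(S_t^\Omega\otimes\Phi_\Omega S_t^{c(\eta+\cdot)}\Phi_\Omega^{-1}\bigr)Rf,
$$
where $\eta\in\Omega$ and the second factor acts on $X'$.}

\smallskip

{\sc Proof.} Fix $\eta\in U^\times$. As a linear form, it vanishes on
$V_2^\tau\oplus V_1\oplus V_0$. Since $\eta$ is invertible in $V_2$, the
pairing $(p,v)=\langle\eta,[p,v]\rangle$ identifies $W$ with $V_1^*$.

After a translation in $V_0$ we may assume $0\in X'$. Then $\n_1$ is the
graph of a linear map $\Theta:V_1\to W$. It is symmetric, because $\eta$
vanishes on $[\n_1,\n_1]$. The map $\Lambda:p\mapsto[p,x_0]$ from $W$ to
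$V_1$ is symmetric, because $W$ is commutative. The vector field
$v+\Theta v$ moves $x_1$ with velocity $(1+\Lambda\Theta)v$, and
$\langle\eta,x\rangle$ with velocity $(\Theta v,x_1)$. Therefore
$\cJ={\rm const}\cdot|\det(1+\Lambda\Theta)|$, and the coordinate $y$
satisfies
$$
\langle\eta,y\rangle=\langle\eta,x\rangle
-\half\bigl(\Theta(1+\Lambda\Theta)^{-1}x_1,x_1\bigr).
$$
The form (3.1) is $\half(\Theta v,(1+\Lambda\Theta)v)$, and its rank is
that of $\Theta$.

For $p\in W$ consider the linear form $\eta_p=\eta\circ\exp p$, that is,
$$
\langle\eta_p,x\rangle=\langle\eta,x\rangle+(p,x_1)+\half(p,\Lambda p).
$$
The group $\exp W$ is a connected unipotent subgroup of the structure
group, and it fixes the linear forms $\xi_0\in V_0$. So the symbol
$m=c|P|^t$ satisfies
\begin{equation}
m(\eta_p+\xi_0)=m(\eta+\xi_0)
=c(\eta+\xi_0)\,|\Delta_U(\eta)|^{2t}\,|P'(\xi_0)|^t.\tag{3.2}
\end{equation}
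The Gauss--Fresnel integral gives
\begin{equation}
\int_{V_1/\ker\Theta}e^{i\langle\eta_{\Theta v},x\rangle+i(\Theta v,v)/2}\,dv
=C(\eta)\,\Phi_\Omega(x_0)\,\cJ(x_0)^{-1/2}\,e^{i\langle\eta,y\rangle},\tag{3.3}
\end{equation}
with $C(\eta)>0$.

Let $F$ be a Schwartz function on $V$, and ${\cal F}F$ its Fourier
transform. Let $F_\eta$ be the Schwartz function on $V_0$ with Fourier
transform
$$
\xi_0\mapsto\int_{V_1/\ker\Theta}({\cal F}F)(\eta_{\Theta v}+\xi_0)\,
e^{-i(\Theta v,v)/2}\,dv.
$$
By (3.3), for $x_0\in X'$,
\begin{equation}
F_\eta(x_0)=C(\eta)\,\Phi_\Omega(x_0)^{-1}
\int_U(RF)(y,x_0)\,e^{-i\langle\eta,y\rangle}dy.\tag{3.4}
\end{equation}
Both sides are controlled by a fixed finite set of Schwartz seminorms.
For large $\Re t$ the symbol $m$ has any prescribed number of
derivatives, all of polynomial growth. So (3.4) also holds for $m(D)F$.
By (3.2),
$$
(m(D)F)_\eta=m(\eta+D)F_\eta.
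$$
Take $F=u^tf$, invert the Fourier transform in $y$, and use Lemma 1.2.b.
\qed

{\bf 3.2. Several steps.}
Take a chart adapted to $h_1,\dots,h_b$. Put $A=\exp\sum\R h_j$, and let
$L$ be its centralizer in $G$. Apply Lemma 1.2 to $h_1$, then to $h_2$ on
the resulting smaller space, and so on. From now on $N$ is the product of
all the unipotent groups so obtained, $R$ is the composition of the
transforms, and $X'\subset\ov{V'}$ is the last space. Then $Q=LN$ is a
parabolic subgroup of $G$, and $L$ acts on
$$
X_L=U_1^\times\times\dots\times U_b^\times\times X'.
$$
The set $NX_L\simeq N\times X_L$ is dense in $X$, and it is the union of
the open $Q$-orbits.

Let $\lambda_j$ be the basis dual to $h_j$. At step $j$, the space $\n_1$
is the sum of the root spaces of $\g$ with roots $\lambda_j$ and
$\lambda_j\pm\lambda_k$, $k>j$. Evaluate (3.1) at
$x_0=\sum_{k>j}y_k+x'$. Only terms of weight $2\lambda_j$ contribute. The
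bracket of the root spaces $\lambda_j-\lambda_k$ and
$\lambda_j+\lambda_k$ lies in $\g$, so $\eta_j$ vanishes on it. Thus the
form is the direct sum of the forms
$$
\langle\eta_j,\exp(Y)y_k\rangle,\quad Y\in\g_{\lambda_j-\lambda_k};
\qquad\quad
\langle\eta_j,\exp(Y)x'\rangle,\quad Y\in\g_{\lambda_j}.
$$
Denote their signatures by $\varsigma_{jk}(\eta_j,y_k)$ and
$\varsigma_j(\eta_j,x')$.

For $\Omega=(\Omega_1,\dots,\Omega_b)$ choose $\eta_j\in\Omega_j$, and
put $\eta=\sum\eta_j$ and
$$
\Psi_\Omega=\exp\frac{i\pi}4\sum_{j<k}\varsigma_{jk},\qquad
\Phi_\Omega=\exp\frac{i\pi}4\sum_j\varsigma_j,\qquad
B_t^\Omega=\Phi_\Omega\,S_t^{c(t,\eta+\cdot)}\,\Phi_\Omega^{-1}.
$$
Here $c$ is the function of 1.1. Its restriction $c(t,\eta+\cdot)$ to
$V'$ again has the form (I) or (II).

\smallskip

{\sc Proposition 3.2.} a) {\it For large $\Re t$ and
$f\in C_c^\infty(NX_L\cap V)$ we have $RS_tf=S_t^LRf$, where}
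\begin{equation}
S_t^L=\sum\nolimits_\Omega
\Psi_\Omega\bigl(S_t^{\Omega_1}\otimes\dots\otimes S_t^{\Omega_b}\bigr)\Psi_\Omega^{-1}
\otimes B_t^\Omega.\tag{3.5}
\end{equation}

b) {\it For imaginary $t$ the operator $S_t^L$ commutes with $L$, and
each $B_t^\Omega$ satisfies the assumption of {\rm 2.1} on $X'$.}

\smallskip

{\sc Proof.} a) By continuity it suffices to take $f$ to be a product in
the successive coordinates. Iterate Lemma 3.1. The phase arising at one
step is locally constant. So it is invariant under the connected
unipotent groups of the later steps, and commutes with their transforms.

b) The transform $R$ commutes with $L$ up to a character, and every test
function on $X_L\cap V$ has the form $Rf$. So $S_t^Lg\phi=gS_t^L\phi$ for
$g\in L$ and large $\Re t$, provided that $\phi$ and $g\phi$ are
supported in the chart. This continues analytically to imaginary $t$, and
then extends to $L^2$ by density.

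The group $G'$ of the space $X'$ lies in $L$ and acts trivially on the
$U_j$. It remains to check that the coefficients of the $B_t^\Omega$ in
(3.5) are linearly independent. The operators $S_t^{\Omega_1}$ are
independent, and $\Psi_\Omega$ does not involve $y_1$. So we may fix
$\Omega_1$, remove the conjugation by the terms $\varsigma_{1k}$, and
proceed by induction. \qed

\medskip

{\large\bf 4. The Plancherel formula}

\medskip

{\bf 4.1. The decomposition of $L^2(X)$.}
The series in $L^2(Go)$ are attached to the parabolic subgroups defined
by elements $Z\in\mathfrak s$, taken up to association. Choose $Z$
generic in the part of the split center that lies in $\mathfrak s$. By
1.3, we then get a subgroup $Q$ as in 3.2, and the $h_j$ span that part.
We may order the $h_j$ as we like. Since $NX_L$ is dense, the same
subgroups serve all orbits in $X$.

Let $\cH$ be an isotypic component of the discrete part of $L^2(X_L/A)$.
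We regard its elements as $A$-invariant half-densities on $X_L$. For
$\mu\in\C^b$ put
$$
y^\mu=\prod|\Delta_{U_j}(y_j)|^{\mu_j},\qquad \cH_\mu=y^\mu\cH.
$$
We use the following results of Carmona--Delorme \cite{CD}, Delorme
\cite{Del}, and van den Ban--Schlichtkrull \cite{BS}.

\smallskip

(i) Let $\Re\mu$ lie deep in a certain open cone, and let $\psi\in\cH$ be
finite under a maximal compact subgroup of $L$. Then the functional
$f\mapsto\int_{X_L}Rf\cdot y^{-\mu}\ov\psi$ is given by a continuous
function of moderate growth on $X$. These functionals give the value at
$1\in G$ of a $G$-map $f\mapsto\widehat f(\mu)$ from $C_c^\infty(X)$ to
${\rm Ind}_Q^G\cH_\mu$.

(ii) This map continues meromorphically in $\mu$. On a fixed $\bK$-type
it is integration against Eisenstein integrals. They have moderate
growth, locally uniformly in $\mu$ off the poles.

(iii) For generic $\mu$, a continuous $G$-map
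$C_c^\infty(X)\to{\rm Ind}_Q^G\cH_\mu$ is determined by the values at $1$
of the images of functions supported in the open $Q$-orbits.

(iv) With suitable normalizations of the invariant measures, there are
scalar densities $m_\cH\ge0$ such that
\begin{equation}
\|f\|^2=\sum_{Q,\cH}\int_{i\R^b}\|\widehat f(\mu)\|^2\,m_\cH(\mu)\,d\mu.\tag{4.1}
\end{equation}

\smallskip

Let us describe $\cH_\mu$. A Cartan subspace of $U_j^\times$ is a
subalgebra $\R^p\oplus\C^q$ of an isotope of $U_j$, with
$p+2q=\deg\Delta_{U_j}$. It is compact modulo dilations only if $p+q=1$.
So if $\cH\ne0$, then either $U_j=\R e_j$, or $\Delta_{U_j}$ is a
quadratic form. We order the $h_j$ so that $U_j=\R e_j$ exactly for
$j\le l$. For $j<k\le l$ put $d_{jk}=\varsigma_{jk}(e_j,e_k)$. Then
$$
\varsigma_{jk}(\eta_je_j,\epsilon_ke_k)=d_{jk}\,\eta_j\epsilon_k,
\qquad \eta_j,\epsilon_k=\pm1.
$$

The sum of the spaces $\cH_\mu$ is spanned by the vectors
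\begin{equation}
\chi_{\epsilon_1}\otimes\dots\otimes\chi_{\epsilon_l}\otimes
\bigotimes\nolimits_{j>l}|\Delta_{U_j}|^{\mu_j}\psi_j\otimes\psi'.\tag{4.2}
\end{equation}
To such a vector we attach $n$ numbers $\nu_1,\dots,\nu_n$.

--- For $j\le l$, the function $\chi_{\epsilon_j}$ is as in 0.1, with
$\nu_j=\mu_j$.

--- For $j>l$, the function $\psi_j$ is an $L^2$-eigenfunction on one of
the quadrics $\Delta_{U_j}=\pm1$, and that quadric is connected. Define
$k_j\ge0$ by the condition that the homogeneous extension of $\psi_j$ of
degree $k_j+1-\half\dim U_j$ is annihilated by $\Delta_{U_j}(\partial)$.
This factor contributes the two numbers $k_j/2\pm\mu_j$.

--- The function $\psi'$ is an $L^2$-eigenfunction on $X'$. It
contributes the absolute values of its Harish-Chandra parameters.

\smallskip

{\bf 4.2. The formula.}
Fix a vector (4.2). For $\eta\in\{\pm1\}^l$, let $\Omega_j$ be the ray of
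$\eta_je_j$ if $j\le l$, and the cone over the quadric of $\psi_j$ if
$j>l$. Let $T_\eta(t)$ be the operator (2.2) or (2.3) for the family
$B_t^\Omega$ on $X'$. If $X'$ is a point, $T_\eta(t)$ is the value of
$c(t,\cdot)$ on $\Omega_1+\dots+\Omega_b$.

\smallskip

{\sc Theorem 4.1.} {\it Let $\Re t>-1/2$. Then $S_t$ maps $C_c^\infty(X)$
to $L^2(X)$, and for every series
$$
\widehat{S_tf}(\mu)=\gamma(t,\mu)\,\widehat f(\mu).
$$
The operator $\gamma$ acts on the values of $\widehat f(\mu)$. It sends
{\rm(4.2)} to the sum over $\epsilon'\in\{\pm1\}^l$ of the same vectors
with $\epsilon$ replaced by $\epsilon'$ and $\psi'$ replaced by
$\gamma_{\epsilon'\epsilon}\psi'$. Here
\begin{multline}
\gamma_{\epsilon'\epsilon}=
\prod_{j=1}^l\frac{\Gamma(\half+t+\nu_j)\Gamma(\half+t-\nu_j)}{2\pi}
\prod_{j=l+1}^n\frac{\Gamma(\half+\nu_j+t)}{\Gamma(\half+\nu_j-t)}
\times\\ \times
\sum_{\eta\in\{\pm1\}^l}e^{i(\eta_1\alpha_1+\dots+\eta_l\alpha_l)}\,T_\eta(t),
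\tag{4.3}
\end{multline}
\begin{equation}
\alpha_j=\frac\pi2\Bigl[(\epsilon_j'-\epsilon_j)(t+\half)-(\epsilon_j'+\epsilon_j)\nu_j\Bigr]
+\frac\pi4\sum_{j<k\le l}d_{jk}(\epsilon_k'-\epsilon_k).\tag{4.4}
\end{equation}
If $c\equiv1$, then {\rm(4.3)} reduces to {\rm(0.5)}. In all cases, for
$f_1,f_2\in C_c^\infty(X)$ and integration over the invariant measure,}
\begin{multline*}
\frac1{\varkappa(t)}\iint_{X\times X}K(x,y)^{-t-\delta}f_1(x)\,\ov{f_2(y)}
=\\=
\sum_{Q,\cH}\int_{i\R^b}
\bigl(\gamma(t,\mu)\widehat f_1(\mu),\,\widehat f_2(\mu)\bigr)\,m_\cH(\mu)\,d\mu.
\end{multline*}

{\bf 4.3. Proof of Theorem 4.1.}
The first statement follows from Lemma 1.3 and a partition of unity.

{\it The symbol of $S_t^L$.} We evaluate the factors of (3.5) on (4.2).
For $j\le l$ the answer is (0.2).

For $j>l$, consider the functions on $U_j$ that are products of $\psi_j$
and a function of the radius $|\Delta_{U_j}|^{1/2}$, supported in the
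cone over the quadric of $\psi_j$. Identify $U_j^*$ with $U_j$ by the
quadratic form. Then the Fourier transform preserves this space, and acts
on it as a multiple of the Hankel transform of order $k_j$. For a sphere
this is Bochner's theorem. For the discrete series of a hyperboloid it is
due to Strichartz \cite{Str} and Rallis--Schiffmann \cite{RS}. Hence
$S_t^{\Omega_j}$ vanishes on this space unless $\Omega_j$ is the same
cone. In that case we apply twice the integral
$$
\int_0^\infty J_k(2x)\,x^a\,dx=
\frac{\Gamma\bigl((k+1+a)/2\bigr)}{2\,\Gamma\bigl((k+1-a)/2\bigr)}.
$$
The result is the product of two factors (0.1), with $\nu=k_j/2\pm\mu_j$.

For $k>l$ the component of $y_k$ is thus preserved, and the terms
$\varsigma_{jk}$ cancel between $\Psi_\Omega$ and $\Psi_\Omega^{-1}$. The
terms with $k\le l$ give the second sum in (4.4). The last factor of
(3.5) is evaluated by Theorem 2.1, which applies by Proposition 3.2.b.

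So if $\phi$ is a product of test functions on $X_L\cap V$, then the
$\cH_\mu$-component of $S_t^L\phi$ is $\gamma(t,\mu)$ times that of
$\phi$. This holds for imaginary $\mu$. It persists for
$|\Re\mu_j|<\Re t$, where the integrals converge by Lemma 1.3.a, since on
$U_j^\times$ we have
$u_*\le C\min(|\Delta_{U_j}|,|\Delta_{U_j}|^{-1})$. By Proposition 3.2.b
and analyticity, $\gamma$ commutes with $L$. Hence it acts in
${\rm Ind}_Q^G\cH_\mu$ and commutes with $G$.

{\it Large $\Re t$.} Fix a compact set $Z\subset i\R^b$ free of poles.
Choose a connected open set $O\supset Z$ that meets the region in (i) and
whose closure is compact and free of poles. By (i), (ii), and Lemma
1.3.a, for large $\Re t$ the transform of $S_tf$ is given on $O$ by
convergent integrals.

Let $\mu\in O$ lie in the region of (i). Then
$f\mapsto\widehat{S_tf}(\mu)$ and $f\mapsto\gamma\widehat f(\mu)$ are
continuous $G$-maps. By the Fubini theorem, Proposition 3.2.a, and the
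previous step, their values at $1$ agree for
$f\in C_c^\infty(NX_L\cap V)$. By $Q$-equivariance they agree on
$C_c^\infty(NX_L)$. By (iii) the two maps coincide. For $\bK$-finite $f$
we continue the identity in $\mu$, and get it on $Z$.

{\it The whole half-plane.} By (4.1) and Lemma 1.3.b, the restriction of
$\widehat{S_tf}$ to $Z$ is a holomorphic $L^2$-valued function of $t$ for
$\Re t>-1/2$. By (4.3), so is the restriction of $\gamma\widehat f$.
Hence they agree in this half-plane. Since $Z$ and the $\bK$-type are
arbitrary, $\widehat{S_tf}=\gamma\widehat f$. The last formula of the
theorem follows from (4.1). If $c\equiv1$, then $T_\eta=1$, and the sum
in (4.3) equals $\prod2\cos\alpha_j$. \qed

{\bf 4.4. Restriction of Stein--Sahi representations.}
Let $0<t<1/2$. The group $\wt G$ acts on smooth densities on $M$ by
$\phi(x)\mapsto\phi(gx)j_g(x)^{\delta+t}$. It preserves the Hermitian
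form with kernel $\varkappa(-t)^{-1}|P(x-y)|^{t-\delta}$. Suppose that
$c(\pm t,\cdot)>0$. This holds if $c\equiv1$, and in the case (II) it
holds for $2nt/r<1/2$. The form then defines the unitary Stein--Sahi
representation $\rho_t$, see \cite{Sah}.

\smallskip

{\sc Corollary 4.2.} {\it Under these conditions, the restriction of
$\rho_t$ to $G$ is unitarily equivalent to $L^2(X)$.}

\smallskip

{\sc Proof.} By (4.3) and the Stirling formula, the operators
$\gamma(-t,\mu)$ are bounded uniformly over the spectrum. So $S_{-t}$
extends to a bounded operator $S$ in $L^2(X)$. By (1.1), $S\ge0$.

For imaginary $z$, formula (1.1) gives $S_zS_{-z}=c(z,\cdot)c(-z,\cdot)$,
which is a scalar. By analyticity, $\gamma(t,\mu)\gamma(-t,\mu)$ is the
nonzero scalar $c(t,\cdot)c(-t,\cdot)$. Hence $S$ is injective.

For a smooth density $\phi$ put $f=u^t\phi\in L^2(X)$. This map commutes
with $G$, and its image contains $C_c^\infty(X)$. By Lemma 1.3, applied
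in finitely many charts, $F=u^{-t}(c|P|^{-t})(D)\phi$ lies in $L^2(X)$.
For $f_1\in C_c^\infty(X)$ we have $(F,f_1)=(f,Sf_1)$, so $F=Sf$. Thus
the scalar square of $\phi$ is $(Sf,f)$. The map $\phi\mapsto S^{1/2}f$
is an equivariant isometry with dense image. \qed

For instance, let $X=\SO(p,q)$ with $p+q=2n$. The exponent $t-\delta$
runs over a half of the interval $(-n,-n+1)$ found in \cite{N1}, and the
other half gives equivalent representations. So the corollary covers the
whole of this complementary series.

\smallskip

{\bf 4.5. Remarks.}

a) {\it Compact groups.} If $X$ is compact, then $b=0$, and only Theorem
2.1 is needed. For $\U(n)$, $\SO(2n)$, $\Sp(n)$ we have $\delta=n/2$,
$n-\half$, $n+\half$ respectively. We recover the products of
$\Gamma$-functions in the expansions of $|\det(1-zu^*)|^s$ in \cite{N1}.

b) {\it Trigonometric factors.} The ratio (0.1) equals
$$
\pi^{-1}\,\Gamma(\half+t+\nu)\,\Gamma(\half+t-\nu)\cos\pi(\nu-t).
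$$
So on each series of each real form, $S_t$ is
$\prod_{j,\pm}\Gamma(\half+t\pm\nu_j)$ times a matrix of trigonometric
polynomials. This is the behavior predicted in \cite{N1}.

c) {\it Berezin kernels.} As $K(x,\tau y)^{-t-\delta}$ is the kernel of
$\varkappa(t)S_t\tau$, the theorem also applies to the Berezin form. For
example, let $V$ be Euclidean and $\tau=-1$. The most continuous series
has $l=n$ and $d_{jk}=d$. The entry of (4.3) joining the positive and the
negative cone is ${\rm const}(t)\prod_{j,\pm}\Gamma(\half+t\pm\nu_j)$, in
agreement with the Riemannian formula in \cite{FP}.

d) {\it What remains open.} If $l>0$, the $\Gamma$-factors in (4.3) have
poles on the line $\Re t=-1/2$. Beyond this line one expects additional
residual terms, as in \cite{N4}, and we have not computed them. We have
not treated the two-parameter kernels $\det^{\{\sigma|\tau\}}$ of
\cite{N1} with unequal exponents, which in general live on line bundles.
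Finally, the conjecture of \cite{N2} also concerns classical spaces whose
overgroup does not come from a Jordan algebra, such as the odd orthogonal
groups. Our argument does not cover them.

\end{document}
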